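\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ran}{ran}
\newcommand{\no}[1]{{:}\,#1\,{:}}
\newcommand{\F}{\mathcal F}

\begin{document}

\title[Quantum KdV and mKdV on the line]{Exact spectral edges of the quantum KdV and modified KdV Hamiltonians on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pogrebkov's explicitly solvable hierarchy contains the cubic and quartic interactions of a chiral boson only at the value of the dispersion where they describe free fermions. We consider these interactions on the entire axis with arbitrary dispersion and find the edge of the energy--momentum spectrum in closed form. For the quantum KdV equation this gives the whole spectrum. For the quantum mKdV equation the edge is a cubic parabola whose coefficient is a ratio of Gamma functions. We prove that the mKdV Hamiltonian is bounded below exactly when $0\le g\varepsilon^2\le5$, and we determine its whole spectrum in this range.
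\end{abstract}
\maketitle

\section{Introduction}

A polynomial interaction of a chiral boson $v(x)$ sometimes becomes free when $v$ is written as a fermionic current. Pogrebkov~\cite{P1,P2} used this fact to construct, on the entire axis, a hierarchy of commuting local Hamiltonians $H_n$, each of them a free Fermi gas with dispersion law proportional to $k^n$. In that hierarchy the coefficients of the terms with derivatives are rigidly fixed. For the mKdV Hamiltonian with a general coupling,
\begin{equation}
H_\gamma=\frac14\int dx\,\no{gv^4+v_x^2},\qquad \gamma=g\varepsilon^2,\quad \varepsilon=(2\pi)^{-1/2},\label{mkdv}
\end{equation}
the paper~\cite{P2} gives the solution at $\gamma=1$ and positivity for $0\le\gamma\le1$. It leaves the spectrum open.

Most later work concerns the circle. There the dispersionless hierarchy is diagonalized by Schur functions~\cite{D} and its anyonic deformation by Jack functions~\cite{NS}. Quantum integrals of motion with dispersion were constructed in~\cite{SY,FF,BR}, and the KdV spectrum was studied perturbatively in~\cite{RY}. Bethe equations at each finite level were proposed by Litvinov~\cite{L}; see~\cite{FJM,LV} for proofs and~\cite{PW} for a detailed study. In infinite volume, Pustilnik and Matveev~\cite{PM} extracted two branches of excitations of the quantum KdV model from scaling limits of the Lieb--Liniger and Toda models. Matveev~\cite{M} conjectured, with numerical support, that these branches bound the spectrum. For the mKdV model he computed the boundaries numerically and observed a transition at a coupling $\chi_c\approx0.4$, where $1-2\chi=1/\gamma$. We know of no proof of these boundaries for either model.

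In this article we remove the restriction to the free fermion value of the dispersion. We obtain the following results on the entire axis, without a cut-off.
\begin{itemize}
\item For arbitrary coefficients of $v^3$ and $v_x^2$ added to the interaction $v^4$, the upper edge of the energy--momentum spectrum is given by two integrals of elementary functions. It deforms the fermionic dispersion law of~\cite{P2}.
\item The Hamiltonian~\eqref{mkdv} is bounded below if and only if $0\le\gamma\le5$, so that $\chi_c=2/5$. In this range we find its whole energy--momentum spectrum. For $\gamma<0$ we find the lowest energy at each momentum.
\item The spectrum of the quantum KdV Hamiltonian is exactly the region between two explicit curves.
\end{itemize}

In Sec.~2 we define the Hamiltonians and compare the line with a long circle. The edge of the spectrum is found in Sec.~3. Secs.~4 and~5 treat the mKdV and KdV equations. Limiting cases and open questions are discussed in Sec.~6.

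\section{Chiral boson on the line and on the circle}

Let $\F$ be the Fock space of operators $a(k)$, $k>0$, with $[a(k),a^*(l)]=k\delta(k-l)$, and let
\[
v(x)=\varepsilon\int_0^\infty dk\,\bigl(a^*(k)e^{ikx}+a(k)e^{-ikx}\bigr),\qquad [v(x),v(y)]=i\delta'(x-y).
\]
Colons denote bosonic normal ordering. The momentum is $P=\int dk\,a^*(k)a(k)$, and $\F_p$ is its spectral subspace $P\le p$. We put
\begin{equation}
V_n=\varepsilon^{2-n}\int dx\,\no{v^n},\qquad D=\int dx\,\no{v_x^2}=2\int dk\,k^2a^*(k)a(k).
\end{equation}
The first nonlinear Hamiltonians of~\cite{P2} are $H_2=\varepsilon V_3/3$ and $H_3=\varepsilon^2(V_4+D)/4$. The Hamiltonian~\eqref{mkdv} equals $(\gamma V_4+D)/4$.

We start with an energy bound of a kind familiar in chiral field theory.

\begin{lemma}\label{bound}
The integral of any real normally ordered polynomial in $v$ and its derivatives, without constant and linear terms, is bounded on every $\F_p$. It defines a self-adjoint operator commuting with $P$.
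\end{lemma}

\begin{proof}
Since all momenta are positive, the corresponding form is a finite sum of terms $\int dq\,(A_m(q)\Phi,A_n(q)\Psi)$ with $m,n\ge1$. Here
\[
A_n(q)=\int dk\,\delta\Bigl(q-\sum k_i\Bigr)w(k)\,a(k_1)\cdots a(k_n),
\]
and $w$ is a monomial. For $\Psi\in\F_p$ the integration runs over a simplex of volume at most $p^{n-1}$, and $\int dk\,\|a(k_1)\cdots a(k_n)\Psi\|^2\le p^n\|\Psi\|^2$. The Schwarz inequality gives
\[
\int dq\,\|A_n(q)\Psi\|^2\le p^{2n-1}\sup_{k_i\le p}|w|^2\,\|\Psi\|^2 .
\]
The form is translation invariant, so it defines a direct sum of bounded self-adjoint operators on the spaces $\F_{j+1}\ominus\F_j$.
\end{proof}

From now on $H=c_4V_4+c_3V_3+c_2D$ with real coefficients. Let $\Sigma(H)$ be the joint spectrum of $(P,H)$, and let $S(p)$ be the supremum of the spectrum of $H$ on $\F_p$. Dilations multiply $P,V_3,V_4,D$ by $c,c^2,c^3,c^3$. Hence $S(p)$ is jointly continuous in $p$ and the coefficients, and $\|H|_{\F_p}\|=O(p^2)$ as $p\to0$. The sign of $c_3$ is immaterial, since $v\to-v$ is unitarily implemented.

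\begin{lemma}\label{add}
The set $\Sigma(H)$ is closed under addition. If $S$ is strictly increasing, then $\Sigma(H)$ contains all points $(p,E)$ with $0\le E\le S(p)$.
\end{lemma}

\begin{proof}
Take approximate joint eigenvectors $\Psi_1,\Psi_2$ with finitely many particles and smooth compactly supported wave functions. Translate $\Psi_2$ by $x$ and form the symmetric product. As $x\to\infty$, norms of such products become multiplicative. A term of $H$ that annihilates particles of both factors contains an integral of $e^{ixk}$ over their relative momentum. It tends to zero in norm by the Riemann--Lebesgue lemma and dominated convergence. The remaining terms obey the Leibniz rule. This proves the first statement.

If $S$ is strictly increasing, then $(p,S(p))\in\Sigma(H)$. The sums $\sum_{i=1}^nS(p_i)$ with $\sum p_i=p$ take all values between $nS(p/n)$ and $S(p)$, and $nS(p/n)\to0$.
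\end{proof}

The space $\F$ is the zero charge sector of the fermionic Fock space used in~\cite{P2}. The estimate of Lemma~\ref{bound} holds in every sector. The operator $H$ is at most quartic in the fermions, so the proof of Lemma~\ref{add} applies to antisymmetric products and shows that spectra add together with charges. Every sector has states of arbitrarily small momentum, so its spectrum contains $(0,0)$. Therefore $\Sigma(H)$ is the same in all sectors, and it suffices to work in $\F$.

On the circle we use $J(x)=\sum_{n\ne0}a_ne^{-inx}$ with $[a_m,a_n]=m\delta_{m+n,0}$. We keep the symbols $V_n$ and $D$ for the mean values over $x$ of $\no{J^n}$ and $\no{J_x^2}$. The eigenvalue of $\sum_{n>0}a_{-n}a_n$ is called the level.

\begin{lemma}\label{circle}
The largest eigenvalue of $N^{-3}(c_4V_4+Nc_3V_3+c_2D)$ on the levels not exceeding $N$ tends to $S(1)$ as $N\to\infty$.
\end{lemma}

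\begin{proof}
This operator is $H$ on a circle of length $L=2\pi N$, restricted to $P\le1$. Its form is obtained by replacing momentum integrals with Riemann sums over $N^{-1}\mathbb Z$. Smooth test vectors show that the lower limit is at least $S(1)$.

For the converse, fix a small $\delta>0$. Replace $a(k)$ by $\zeta(k)a(k)$, where $\zeta\in C_0^\infty(\delta/2,3)$, $0\le\zeta\le1$, and $\zeta=1$ on $[\delta,2]$. This changes $H$ on $\F_2$ by $O(\sqrt\delta)$. Indeed, if one momentum in a cubic or quartic term is below $\delta$, then one of the two integration regions in the proof of Lemma~\ref{bound} has volume $O(\delta)$. The same estimate holds on the circle, uniformly in $N$. Quanta with $k\le\delta/2$ now do not enter $H$. Thus the largest eigenvalue is attained on a unit vector $\Psi_N$ of definite momentum without such quanta. It has at most $2/\delta$ particles.

Allow one-particle momenta of both signs and pass to coordinate wave functions. On vectors with at most $2/\delta$ particles the modified form is bounded uniformly in $N$. It is an integral over $x$ of products of creation and annihilation operators of Schwartz functions centered at $x$; on the circle these functions are periodized. The particle density in $\Psi_N$ is constant. Hence $\Psi_N$ changes by $o(1)$ when all coordinates are restricted to $[\sqrt L,L-\sqrt L]$. Regard the resulting vector $\Psi'_N$ as a vector on the line. By rapid decay of the kernels, its mean energies on the line and on the circle differ by $o(1)$.

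The same comparison applies to a smooth multiplier $0\le\phi(k_1,\dots,k_n)\le1$ that is supported in $\{k_i>0,\ \sum k_i<1+\delta\}$ and equals $1$ on $\{k_i\ge\delta/2,\ \sum k_i\le1\}$. Its mean value in $\Psi_N'$ tends to $1$, so the distance from $\Psi'_N$ to $\F_{1+\delta}$ tends to zero. The upper limit is therefore at most $S(1+\delta)+O(\sqrt\delta)$. Now let $\delta\to0$.
\end{proof}

\section{Edge of the spectrum for arbitrary dispersion}

Consider the Hamiltonian
\begin{equation}
G=V_4+4sV_3+\kappa D,\qquad s\ge0,\quad\kappa\in\mathbb R.\label{G}
\end{equation}
It belongs to the hierarchy of~\cite{P2} when $\kappa=1$. Write
\begin{equation}
\kappa=2(1+Q^2),\qquad Q=b+b^{-1},\qquad B=\frac bQ,\qquad B'=\frac1{bQ}=1-B,\label{par}
\end{equation}
where $Q$ lies on the positive real or the positive imaginary half-axis. With $\sinc t=t^{-1}\sin t$, define
\begin{equation}
W(\theta)=\frac{\sinc Q\theta}{(\sinc BQ\theta)^B(\sinc B'Q\theta)^{B'}},\qquad0\le\theta<\theta_*.\label{W}
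\end{equation}
The powers are continued from $W(0)=1$. Here $\theta_*=\pi/Q$ for $Q>0$, and $\theta_*=\infty$ otherwise. At $Q=0$ we take the limit $W=\theta e^{1-\theta\coth\theta}/\sinh\theta$. We shall see that $W$ decreases from $1$ to $0$.

\begin{theorem}\label{main}
The upper boundary of $\Sigma(G)$ is the curve $E=e(p)$ given by
\begin{equation}
p=\frac{\sqrt2}\pi\int_0^{\theta_*}\bigl(rW(\theta)-s^2\bigr)_+^{1/2}d\theta,\qquad
e=\frac{8\sqrt2}\pi\int_0^{\theta_*}\bigl(rW(\theta)-s^2\bigr)_+^{3/2}d\theta,\label{edge}
\end{equation}
where $r\ge s^2$. All points with $0\le E\le e(p)$ belong to $\Sigma(G)$.
\end{theorem}

The proof occupies the rest of this section. Until its last paragraph we assume $Q\ne0$ and $s>0$. In view of Lemma~\ref{circle} we study the operator
\[
G_N=V_4+4\sigma V_3+\kappa D
\]
at level $N$ on the circle. We assume that $\sigma>0$ and $\Delta=\sigma^2/2+Q^2/4>0$.

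\subsection{Real Bethe roots}
Introduce the real odd functions
\[
f(y)=\frac1Q\artanh\frac Q{y^3+(1-Q^2)y},\qquad h(y)=\frac1Q\artanh\frac{Qy}{y^2+\Delta}.
\]
For $y>\operatorname{Re}Q$ we have $f>0$ and $f'<0$, and $f\sim y^{-3}$ at infinity. Put $y_{ij}=y_i-y_j$ and consider the equations
\begin{equation}
h(y_i)-\sum_{j\ne i}f(y_{ij})=0,\qquad i=1,\dots,N.\label{BE}
\end{equation}
They are a logarithmic form of the untwisted equations of~\cite{L}. We call a real solution \emph{admissible} if all gaps $d_k=y_{k+1}-y_k$ exceed $\operatorname{Re}Q$.

Let $A(x)=x(x+Q)+\Delta$ and $\nu(y)=1/(y(y+Q))$. Then
\[
\frac{A(y)}{A(y-Q)}=e^{2Qh(y)},\qquad
\frac{1+\nu(y)}{1+\nu(y-Q)}=\frac{(y+b)(y+b^{-1})(y-Q)}{(y-b)(y-b^{-1})(y+Q)}=e^{-2Qf(y)}.
\]
For an admissible solution put $F_i(x)=A(x)\prod_{j\ne i}(1+\nu(x-y_j))$. Then~\eqref{BE} gives $F_i(y_i)=F_i(y_i-Q)$; denote this number by $\mu_i$. It is positive. For real $Q$ every factor of $F_i(y_i)$ is positive. For imaginary $Q$ the factors have arguments $|Q|h(y_i)$ and $-|Q|f(y_{ij})$, which add up to zero.

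Comparing residues and polynomial parts we get
\begin{equation}
A(x)\prod_j\bigl(1+\nu(x-y_j)\bigr)=A(x)+N+\sum_j\mu_j\nu(x-y_j).\label{rat}
\end{equation}
The expansion in inverse powers of $x+Q/2$ gives
\begin{equation}
\sum y_j=0,\qquad \sum\mu_j=3\sum y_j^2+N\Delta+\frac{N(N-1)}2.\label{sums}
\end{equation}
Write~\eqref{rat} as $F_i+(F_i-\mu_i)\nu(x-y_i)=R_i$, where $R_i$ is its right-hand side without the term $j=i$. Add the values at $x=y_i$ and $x=y_i-Q$. Subtract the values at $x=y_i-b^{\pm1}$, where $\nu(x-y_i)=-1$. On the left we obtain
\[
Q^{-1}\bigl(F_i'(y_i)-F_i'(y_i-Q)\bigr)=2\mu_i\Bigl(h'(y_i)-\sum_{j\ne i}f'(y_{ij})\Bigr).
\]
On the right the same operation sends $A$ to $2$ and $\nu(x-y_j)$ to $-2f'(y_{ij})$. Thus
\begin{equation}
h'(y_i)\mu_i-\sum_{j\ne i}f'(y_{ij})(\mu_i-\mu_j)=1.\label{jac}
\end{equation}
The Jacobi matrix of~\eqref{BE} has negative off-diagonal entries and maps the positive vector $\mu$ to $(1,\dots,1)$. After its columns are multiplied by the $\mu_j$ it is strictly diagonally dominant. Hence every admissible solution is nondegenerate.

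\subsection{The eigenvalue}
We show that for every admissible solution the number
\begin{equation}
\Lambda=48\sum y_j^2+12N^2+4N(Q^2-2)\label{Lambda}
\end{equation}
is an eigenvalue of $G_N$. Formulas of this type go back to~\cite{L,PW}. We need it without a twist and without genericity assumptions, so we give a derivation. It follows the shuffle algebra method of~\cite{FJMM} and uses commuting elements of the kind found in~\cite{FHHSY}.

Multiply symmetric rational functions by the associative rule
\[
(FF')(y)=\sum_{I\sqcup I'}F(y_I)F'(y_{I'})\prod_{i\in I,\,j\in I'}\omega(y_{ij}),\qquad\omega(y)=1-\frac{Q/b}{y(y+b)}.
\]
A symbol $M_u$ inserted in a product contributes a factor $y-u-Q/2$ for each variable to its left and $y-u+Q/2$ for each variable to its right. Multiplication by the sum of all variables is a derivation $Y$. Let $E(z)=\sum_nz^n1_n$, where $1_n$ is the function $1$ of $n$ variables, and let $\dot E=YE$. With $\vartheta_\pm=z\partial_z\pm w\partial_w$ we have
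\begin{align}
[E(z),E(w)]&=0,\label{i1}\\
[\dot E(z),E(w)]&=\frac{bzw}{z-w}(\partial_z-\partial_w)E(z)E(w),\label{i2}\\
\dot E(z)M_uE(z)-E(z)M_u\dot E(z)&=\Bigl(u\vartheta_--\frac{\vartheta_-^2}{2b}-\frac{b\vartheta_+}2\Bigr)E(z)M_uE(w)\Big|_{w=z}.\label{i3}
\end{align}

These identities are proved by induction on the number $n$ of variables. The difference of the two sides has no pole at $y_1=y_2$, by symmetry. Since $\omega(y-b)=\omega(-y)$, its residue at $y_1=y_2-b$ is a multiple of the same difference in $n-2$ variables. Indeed, in~\eqref{i2} and~\eqref{i3} the extra term $y_1-y_2=-b$ on the left is matched on the right by differentiation of the extra factor $zw$. So the difference is a polynomial in $y_1$. Let $y_1\to\infty$ and use $\omega=1-(Q/b)y^{-2}+O(y^{-3})$. For~\eqref{i1} and~\eqref{i2} the difference tends to zero by the identities in $n-1$ variables. For~\eqref{i3} it is a sum over $I\sqcup I'$ with the additional weight
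\[
Z=\sum_I(y_i-u)-\sum_{I'}(y_j-u)+\frac{(|I|-|I'|)^2}{2b}+\frac{bn}2 .
\]
The two positions of $y_1$ together contribute $2(y_1-u)Z'+o(1)$, where $Z'$ is the weight of the other variables. The sum over those variables vanishes by induction.

By~\eqref{i1}, $E(z)=\exp\sum_nc_nz^n/n$ with commuting $c_n$. Put $\ell_n=Yc_n/n$. By~\eqref{i2}, commutation with $\ell_n$ preserves the algebra generated by the $c_m$, and $[\ell_m,c_n]=bnc_{m+n}$. Consequently, for $\varphi=\sum t_nc_n$,
\[
e^{-\varphi}(Ye^\varphi)=Y\varphi+\tfrac12[Y\varphi,\varphi],\qquad (Ye^\varphi)e^{-\varphi}=Y\varphi-\tfrac12[Y\varphi,\varphi].
\]
Multiplying~\eqref{i3} by $E(z)^{-1}$ on both sides we find
\[
[\ell_n,M_u]=u[c_n,M_u]-\frac1{2b}\sum_{k=1}^{n-1}[c_k,[c_{n-k},M_u]]-\frac{Qn}2(c_nM_u+M_uc_n).
\]
Therefore $X_u(t)=e^\varphi M_ue^{-\varphi}$ obeys, with $\partial_n=\partial/\partial t_n$,
\begin{gather}
YX_u=C_uX_u-\frac Q2\sum_nn^2t_n(c_nX_u+X_uc_n),\label{YX}\\
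C_u=\sum_{m,n}\Bigl(\frac b2mn\,t_mt_n\partial_{m+n}-\frac{m+n}{2b}t_{m+n}\partial_m\partial_n\Bigr)+u\sum_nnt_n\partial_n.\nonumber
\end{gather}

Now replace the right-hand side of~\eqref{BE} by a small $\tau\ne0$. By nondegeneracy there is a nearby solution $y(\tau)$. By~\eqref{sums} and~\eqref{jac},
\begin{equation}
\sum y_j(\tau)=\tau\sum\mu_j+O(\tau^2).\label{Ytau}
\end{equation}
Let $\ev$ denote evaluation at $y(\tau)$; admissibility excludes the poles of $\omega$. Put $u=i\sigma/\sqrt2$ and $X=X_u(t)X_{-u}(t')$. Then $\Phi(t,t')=\ev X$ is a polynomial of weighted degree $N$. A variable to the right of both symbols $M_{\pm u}$ has the factor $A(y)$, and one to their left has $A(y-Q)$. Also $\omega(-y)/\omega(y)=e^{-2Qf(y)}$. The equations for $y(\tau)$ therefore give, term by term,
\[
\ev(Xc_n)=e^{2nQ\tau}\ev(c_nX).
\]
In particular $\Phi\ne0$, because at $t_n=t_n'=n^{-1}(1-e^{2nQ\tau})^{-1}$, $n\le N$, it equals $\prod_jA(y_j(\tau)-Q)$. The same relation expresses the insertion of $c_n$ before, between or after the two factors of $X$ through $\partial_n\Phi$ and $\partial'_n\Phi$. Thus~\eqref{YX} shows that $\sum y_j(\tau)$ is an eigenvalue of
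\begin{equation}
C_u+C'_{-u}-\frac Q2\sum n^2(t_n\partial'_n-t'_n\partial_n)+\frac Q2\sum n^2\coth(nQ\tau)(t_n+t'_n)(\partial_n+\partial'_n),\label{ILW}
\end{equation}
where primes refer to $t'$. This is the two-component intermediate long wave Hamiltonian of~\cite{L}.

Put $T=t+t'$ and $U=t-t'$. Represent the circle modes by $a_n=i\sqrt2\,b^{-1}\partial/\partial U_n$ and $a_{-n}=nbU_n/(i\sqrt2)$, $n>0$, and let
\[
L_n=\frac12\sum_{k\ne0,n}a_ka_{n-k}+\Bigl(\sigma-\frac{iQn}{\sqrt2}\Bigr)a_n,\qquad n\neq0 .
\]
Then~\eqref{ILW} becomes
\[
\sum_{n>0}\Bigl(\bigl(\tau^{-1}+O(\tau)\bigr)nT_n\frac\partial{\partial T_n}+\frac{bn}2T_nL_n-\frac1bL_{-n}\frac\partial{\partial T_n}\Bigr)
\]
plus terms of the types $TT\partial_T$ and $T\partial_T\partial_T$. For a spectral parameter of order $\tau$, its Schur complement on the polynomials independent of $T$ is $\frac\tau2\sum_{n>0}L_{-n}L_n+O(\tau^2)$. By~\eqref{Ytau}, the number $2\sum\mu_j$ is an eigenvalue of $\sum_{n>0}L_{-n}L_n$ at level $N$. Normal ordering at this level gives
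\[
8\sum_{n>0}L_{-n}L_n=G_N+8\sigma^2N-4N^2 .
\]
Together with~\eqref{sums} this proves~\eqref{Lambda}.

\subsection{The largest eigenvalue}
Equations~\eqref{BE} describe an equilibrium of repelling particles. Summing them we obtain the pressure across the $k$th gap,
\begin{equation}
\Pi_k=\sum_{i\le k<j}f(y_{ji})=\sum_{j>k}h(y_j)=-\sum_{j\le k}h(y_j).\label{press}
\end{equation}
If $\sum|h(y_j)|\le C$ and $|h'|\le C$, then
\begin{equation}
d_k\ge\operatorname{Re}Q+\delta,\qquad\delta=\delta(C,Q)>0.\label{gap}
\end{equation}
For real $Q$ this follows from $f(d_k)\le\Pi_k$ and $f(Q+0)=\infty$. For imaginary $Q$, a unit interval with $2m$ roots contains a gap with pressure at least $m^2f(1)$, so $m$ is bounded. In this case $|f'(y)|\le\mathrm{const}\,(1+y^4)^{-1}$ for $y\ne0$. The difference of the $k$th and $(k+1)$st equations then gives $f(d_k)\le\mathrm{const}\cdot d_k$ for $d_k\le1$, and~\eqref{gap} follows.

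Fix $N$, put $y=\Delta^{1/4}x$, and let $\sigma\to\infty$. Then~\eqref{BE} becomes $x_i=\sum_{j\ne i}(x_i-x_j)^{-3}$. This system is solved by the zeros of the Hermite polynomial of degree $N$ multiplied by $2^{-1/4}$, see~\cite{C}. Its Jacobi matrix is positive definite. So for large $\sigma$ there is an admissible solution with
\[
\sigma^{-1}\sum y_j^2\to\frac{N(N-1)}4,\qquad\sigma^{-1}\Lambda\to12N(N-1).
\]
The eigenvalues of the free fermion operator $V_3/6$ are the sums of contents of Young diagrams with $N$ boxes~\cite{D}. The largest is $N(N-1)/2$, and it is simple. Hence $\Lambda$ is the largest eigenvalue of $G_N$ for large $\sigma$.

This solution continues to all $\sigma>0$ with $\Delta>0$. Indeed, it is nondegenerate, it stays bounded because~\eqref{Lambda} is an eigenvalue of $G_N$, and it stays admissible by~\eqref{gap}. In the basis of monomials in the $a_{-n}$, the off-diagonal entries of $G_N$ are nonnegative, and the term $V_3$ makes the matrix irreducible. By the Perron--Frobenius theorem the largest eigenvalue is simple for every $\sigma>0$. Therefore $\Lambda$ remains the largest eigenvalue along the whole branch.

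\subsection{Large level}
Let $N\to\infty$ with $\sigma/N\to s>0$. Then $Nh(Nx)$ converges uniformly to $2x/(2x^2+s^2)$, and~\eqref{gap} holds uniformly in $N$.

We first show that
\begin{equation}
\sum y_j^4=O(N^5).\label{four}
\end{equation}
By~\eqref{BE}, $\sum y_i^5h(y_i)\le5\sum y_i^4\epsilon_i$, where the numbers $\epsilon_i=\sum_{j\ne i}y_{ij}f(y_{ij})$ are uniformly bounded. By~\eqref{press}, a gap with an endpoint in $|y|>RN/2$ has $f(d_k)=O(1/R)$, so it is large when $R$ is large. Hence, for a large fixed $R$ and $|y_i|>RN$, we have $\epsilon_i\le1/20$ and $y_ih(y_i)\ge1/2$. These terms are absorbed by the left-hand side, and~\eqref{four} follows.

Next we show that the roots are locally equidistant. The pressure in a lattice of spacing $d$ is
\[
\Pi(d)=\sum_{m\ge1}mf(md).
\]
It decreases strictly from $\infty$ to $0$ on $d>\operatorname{Re}Q$. Write $1/d=\varrho(\Pi)$ and $\varrho(0)=0$. We claim that
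\begin{equation}
\max_k\bigl|d_k^{-1}-\varrho(\Pi_k)\bigr|\to0.\label{local}
\end{equation}
It suffices to consider sequences $k=k(N)$ along which $\Pi_k$ has a limit $\Pi_*$. If $\Pi_*=0$, then $d_k\to\infty$. Let $\Pi_*>0$. Since $\Pi_0=\Pi_N=0$ and $\Pi_{j+1}-\Pi_j=O(1/N)$, we have $\Pi_{k+j}\to\Pi_*$ for every fixed $j$. The gaps $d_{k+j}$ are eventually bounded in terms of $\Pi_*$, because $\Pi_i\le\sum_{m,n\ge0}f(d_i+(m+n)\delta)$. So a subsequence converges to a doubly infinite configuration with gaps in a fixed compact interval and with all pressures equal to $\Pi_*$.

The set of such gap sequences is compact and shift invariant. We apply a maximum principle, as in~\cite{GK}. Choose a configuration for which $d_0=y_1-y_0$ is the largest gap occurring in the whole set. Let $F_i^-$ and $F_i^+$ be the total forces on $y_i$ from the left and from the right; constant pressure means $F^-_i=F^+_i$. Termwise comparison gives
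\[
F_1^-\le F_0^-=F_0^+\le F_1^+=F_1^- .
\]
Equality forces all gaps to equal $d_0$, so $\Pi(d_0)=\Pi_*$. The same argument applies to the smallest gap. This proves~\eqref{local}.

By~\eqref{gap} and~\eqref{four}, a subsequence of the measures $N^{-1}\sum\delta_{y_j/N}$ converges, together with second moments, to a probability measure $\rho(x)dx$. Each gap carries mass $1/N$, so~\eqref{press} and~\eqref{local} give
\begin{equation}
\rho(x)=\varrho\Bigl(\int_x^\infty\frac{2x'\rho(x')\,dx'}{2x'^2+s^2}\Bigr).\label{rho}
\end{equation}
To solve this equation, note that $f'(y)=Q^{-1}\sum_\beta\beta/(y^2-\beta^2)$, where $\beta$ runs over $b,b^{-1},-Q$. These three numbers add up to zero. The partial fraction expansion of the cotangent gives
\[
\Pi'(d)=-\frac\pi{2Qd^3}\sum_\beta\beta^2\cot\frac{\pi\beta}d,\qquad\text{that is,}\qquad \partial_d\log W(\pi/d)=-2d\,\Pi'(d).
\]
In particular $W$ is strictly decreasing, and~\eqref{W} shows that it tends to $0$ at $\theta_*$. Differentiating~\eqref{rho} we find that on each component of $\{\rho>0\}$
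\[
2x^2+s^2=rW(\pi\rho(x))
\]
with a constant $r$. The component is bounded, and both endpoints satisfy $2x^2+s^2=r$. It is therefore symmetric about the origin, and hence unique.

Integration over the level sets of $\rho$ shows that $\int\rho\,dx$ and $48\int x^2\rho\,dx$ are the two integrals~\eqref{edge}. The condition $\int\rho\,dx=1$ fixes $r$, so the limit does not depend on the subsequence. By~\eqref{Lambda}, $\Lambda/N^3\to e(1)$.

Finally take $\sigma=sN$ and a level $n$ with $n/N\to p\in[0,1]$. The largest eigenvalue divided by $N^3$ tends to $e(p)$. For $p>0$ this is the result just proved, rescaled, and for $p=0$ it follows from the estimate of Lemma~\ref{bound}. Since $e$ is strictly increasing, Lemma~\ref{circle} and dilations give $S(p)=e(p)$. Continuity extends this equality first to $Q=0$ and then to $s=0$. Lemma~\ref{add} completes the proof of Theorem~\ref{main}.\qed

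\section{The modified KdV equation}

For $\gamma\ne0$ the Hamiltonian~\eqref{mkdv} is $\gamma G/4$ with $s=0$ and $\kappa=1/\gamma$. For $\kappa>2$ put
\begin{equation}
\alpha=\frac{6Q^2}\pi\,\frac{\Gamma(1+B/2)^3\,\Gamma(1+B'/2)^3}{\Gamma(1+3B/2)\,\Gamma(1+3B'/2)}.\label{al1}
\end{equation}
For $\kappa<2$ define $\xi>0$ by $\xi(1+\xi)=2/(2-\kappa)$ and put
\begin{equation}
\alpha=\frac{24\pi}{\xi(1+\xi)}\,\frac{\Gamma(3\xi/2)\,\Gamma\bigl((3+\xi)/2\bigr)^3}{\Gamma(\xi/2)^3\,\Gamma\bigl((5+3\xi)/2\bigr)}.\label{al2}
\end{equation}
At $\kappa=2$ we take the common limit $\alpha=2\pi/3^{3/2}$.

\begin{theorem}\label{thmkdv}
For every real $\kappa$ we have $V_4+\kappa D\le4\alpha P^3$, and the constant is sharp. In particular, for $\gamma<0$ the lower boundary of $\Sigma(H_\gamma)$ is $E=\gamma\alpha p^3$.

The operator $H_\gamma$ is bounded below if and only if $0\le\gamma\le5$. In this case
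\[
\Sigma(H_\gamma)=\{(p,E):\ p\ge0,\ 0\le E\le\gamma\alpha p^3\},
\]
where $\gamma\alpha$ means $1/2$ at $\gamma=0$.
\end{theorem}

\begin{proof}
By Theorem~\ref{main} the sharp constant is $\alpha=\pi^2I_{3/2}/I_{1/2}^3$, where $I_z=\int_0^{\theta_*}W^zd\theta$. For $0<B<1$, Kanter's representation of the one-sided stable law~\cite{K} gives the known integral
\[
\int_0^\pi\Bigl(\frac{\sin t}{\sin^B(Bt)\sin^{B'}(B't)}\Bigr)^zdt=\frac{\pi\,\Gamma(1+z)}{\Gamma(1+Bz)\Gamma(1+B'z)}.
\]
It extends analytically to $0<\operatorname{Re}B<1$, which covers all $Q>0$, and yields~\eqref{al1}. For imaginary $Q$ we may take $B=-\xi$. Put $t=|Q|\theta$ and $w=e^t\sinh(\xi t)/\sinh((1+\xi)t)$. Then $W=c\,w^\xi(1-w)$ with a constant $c$. As $t$ runs over the real line, $w$ runs from $0$ to $1$. The function $W$ is even, and the even part of $\partial_t\log w$ equals $1$. Hence
\[
2|Q|I_z=c^z\int_0^1w^{\xi z-1}(1-w)^zdw,
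\]
which yields~\eqref{al2}.

By scaling, $H_\gamma$ is bounded below only if it is nonnegative. This excludes $\gamma<0$. It remains to locate the threshold $\gamma=5$. We use on the circle the anyonic field of charge $\sqrt5$,
\[
\chi^\pm(z)=\sum_k\chi^\pm_kz^k=\exp\Bigl(\pm\sqrt5\sum_{n>0}\frac{a_{-n}z^n}n\Bigr)\exp\Bigl(\mp\sqrt5\sum_{n>0}\frac{a_nz^{-n}}n\Bigr).
\]
Write $\chi_k=\chi_k^+$, so that $\chi_k^*=\chi^-_{-k}$. For $|w|<|z|$,
\[
\chi^\mp(z)\chi^\pm(w)=(1-w/z)^{-5}\no{\chi^\mp(z)\chi^\pm(w)},
\]
and for equal signs the exponent is $+5$. Thus $z^5\chi^+(z)\chi^+(w)$ is antisymmetric, which gives $\chi_{-1}\chi_4=0$. The operator
\[
R=\chi_{-1}^*\chi_{-1}+\chi_4\chi_4^*\ge0
\]
is a difference of two contour integrals of one function, and so equals a residue at $z=w$. Put $z=e^{ix+t/2}$, $w=e^{ix-t/2}$ and $j=\sqrt5J-3/2$. Then $R$ is the mean over $x$ of
\[
\operatorname*{Res}_{t=0}\frac{\no{\exp\bigl(-tj+t^3j_{xx}/24+O(t^5)\bigr)}}{(2\sinh(t/2))^5}=\frac1{24}\no{j^4-jj_{xx}-\tfrac52j^2+\tfrac9{16}}.
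\]
At level $N$ this reads
\begin{equation}
24R=5(5V_4+D)-30\sqrt5\,V_3+110N.\label{R}
\end{equation}
The last two terms are $O(N^2)$, so Lemma~\ref{circle} gives $5V_4+D\ge0$ on the line. Since $D\ge0$ and
\begin{equation}
20H_\gamma=\gamma(5V_4+D)+(5-\gamma)D,\label{conv}
\end{equation}
we get $H_\gamma\ge0$ for $0\le\gamma\le5$. The description of $\Sigma(H_\gamma)$ now follows from Theorem~\ref{main}; the case $\gamma=0$ is that of free bosons.

For $\gamma>5$ we use zero modes of $R$. At level $N\ge4$ let
\[
\phi_\beta=\Bigl(\frac12\sum_{n=1}^{N-1}a_{-n}a_{n-N}+\beta a_{-N}\Bigr)\Omega,
\]
where $\Omega$ is the vacuum. The annihilating factor of $\chi^\pm(z)$ shifts $a_{-n}$ by $\mp\sqrt5z^{-n}$. Therefore, for $k<0$,
\[
\chi^\pm_k\phi_\beta=\bigl(\tfrac52(N-1)-N-k\mp\sqrt5\beta\bigr)\chi^\pm_{N+k}\Omega .
\]
Let $\phi$ and $\phi'$ correspond to $\sqrt5\beta=\frac32(N-1)$ and $\sqrt5\beta=-\frac32(N+1)$. Then $\chi_{-1}\phi=0$, $\chi_4^*\phi'=0$, and
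\[
(\phi',\phi)=-\tfrac{11}{30}(N^3-N),\qquad\|\phi\|^2\sim\|\phi'\|^2\sim\tfrac8{15}N^3 .
\]
Level $N$ is the orthogonal sum of $\ker R$, $\ran\chi_4$ and $\ran\chi_{-1}^*$. The vector $\phi$ is orthogonal to the third summand and $\phi'$ to the second. Their scalar product therefore comes from $\ker R$ alone. So the normalized projection $\psi$ of $\phi$ to $\ker R$ satisfies $|(\psi,\phi)|\ge(\frac{11}{16}-o(1))\|\phi\|$.

The vector $\phi$ has at most two particles. The operator $D$ preserves the number of particles, and $D\ge N^3/2$ on such vectors. Hence $(\psi,D\psi)\ge N^3/5$ for large $N$. On the other hand $(\psi,(5V_4+D)\psi)=O(N^2)$ by~\eqref{R}. By~\eqref{conv} and Lemma~\ref{circle}, the bottom of the spectrum of $H_\gamma$ on $\F_1$ is at most $-(\gamma-5)/100<0$.
\end{proof}

The operators $L_n$ of Sec.~3 generate the Virasoro algebra with $c=1+6Q^2$, and $\gamma=5$ corresponds to $c=-22/5$. It is known that the third quantum KdV integral vanishes in the minimal model with this central charge~\cite{DM}. Identity~\eqref{R} turns this degeneration into a positivity statement for the Hermitian structure of the field $v$.

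\section{The KdV equation}

The quantum KdV Hamiltonian of~\cite{P1} can be normalized as
\[
H^{\rm KdV}=\tfrac14(\eta V_3+D),\qquad\eta>0 .
\]
It is a limit of $G/(4\kappa)$ both as $\kappa\to+\infty$ and as $\kappa\to-\infty$. For this reason Theorem~\ref{main} gives both of its edges. Let
\begin{align*}
w_+(t)&=1-t\cot t-\log\frac{\sin t}t,&&0<t<\pi,\\
w_-(t)&=t\coth t-1+\log\frac{\sinh t}t,&&0<t<\infty .
\end{align*}
Each function increases from $0$ to $\infty$ on its interval.

\begin{theorem}
We have $\Sigma(H^{\rm KdV})=\{(p,E):\ p\ge0,\ -e_-(p)\le E\le e_+(p)\}$, where the functions $e_\pm(p)$ are given by
\begin{equation}
p=\frac\eta{2\pi}\int\bigl(r-2w_\pm(t)\bigr)_+^{1/2}dt,\qquad e_\pm=\frac{\eta^3}{16\pi}\int\bigl(r-2w_\pm(t)\bigr)_+^{3/2}dt,\qquad r\ge0.\label{kdv}
\end{equation}
\end{theorem}

\begin{proof}
Put $s=\eta|Q|^2/2$ and let $Q^2\to\pm\infty$. By Lemma~\ref{bound}, $G/(4|\kappa|)$ converges to $(\eta V_3\pm D)/4$ in norm on every $\F_p$. The limit is unitarily equivalent to $\pm H^{\rm KdV}$. Choosing $B\sim Q^{-2}$ in~\eqref{W} we get
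\[
W(t/|Q|)=1-|Q|^{-2}w_\pm(t)+O(|Q|^{-4}),
\]
locally uniformly in $t$. Replace $r$ in~\eqref{edge} by $s^2(1+r/(2|Q|^2))$. Since $W$ is monotone, the integrands are supported in a fixed compact interval of $t$. Hence $p$ and $e/(4|\kappa|)$ converge to~\eqref{kdv}. The functions $e_\pm$ are strictly increasing, and it remains to apply Lemma~\ref{add} to $\pm H^{\rm KdV}$.
\end{proof}

\section{Conclusion}

The dispersion laws found above interpolate between free fermions and classical waves. At $\kappa=1$ we have $W=\cosh^{-2}(\theta/\sqrt2)$, and~\eqref{edge} reduces to $e=4p^3+12sp^2$. This is the energy of one fermion in the hierarchy of~\cite{P2}. As $g\to+0$, Eq.~\eqref{al1} gives $\gamma\alpha\to1/2$, the law of linear waves. As $g\to-0$, Eq.~\eqref{al2} gives $\gamma\alpha\sim-g^2/6$. This agrees with the relation $E=-g^2p^3/6$ for the classical mKdV soliton. The inequality of Theorem~\ref{thmkdv} is thus a quantum form of the sharp Gagliardo--Nirenberg inequality.

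In the notation of~\cite{M}, $\kappa=1-2\chi$, and $\alpha$ is the boundary coefficient $\alpha_+(\chi)$ computed there numerically. Gamma functions of the same structure occur in the normalization of local integrals of motion in~\cite{BLZ,Lu}.

For the KdV equation, Eq.~\eqref{kdv} gives the fermionic law $e_\pm\sim3\eta p^2/4$ as $p\to0$. As $p\to\infty$ it gives the linear wave law $e_+\sim p^3/2$ and the soliton law $e_-\sim\mathrm{const}\cdot p^{5/3}$. The spectrum therefore has the form conjectured in~\cite{M}. We have compared~\eqref{kdv} with the curves of~\cite{PM} only through these asymptotics, which agree.

Two questions remain open. First, for $\kappa<1/5$ we proved that the lower edge of $(V_4+\kappa D)/4$ is negative, but we did not compute it. The bound state kinematics of the sine-Gordon model suggests the value
\[
\alpha\Bigl(1-\frac3{4\sin^2(\pi\xi/2)}\Bigr)p^3,
\]
which changes sign exactly at $\kappa=1/5$. This formula is a conjecture. Second, Lemma~\ref{bound} defines all higher local Hamiltonians on the line, but we have not determined their spectra. We expect the corresponding dispersion laws to involve the higher half-integer powers in~\eqref{edge}.

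\begin{thebibliography}{99}
\bibitem{P1} A. K. Pogrebkov, \emph{On quantization of the KdV equation}, arXiv:nlin/0106044.
\bibitem{P2} A. K. Pogrebkov, \emph{Hierarchy of quantum explicitly solvable and integrable models}, arXiv preprint, February 2002.
\bibitem{D} B. Dubrovin, \emph{Symplectic field theory of a disk, quantum integrable systems, and Schur polynomials}, Ann. Henri Poincar\'e \textbf{17} (2016).
\bibitem{NS} M. Nazarov and E. Sklyanin, \emph{Integrable hierarchy of the quantum Benjamin--Ono equation}, SIGMA \textbf{9} (2013), 078.
\bibitem{SY} R. Sasaki and I. Yamanaka, \emph{Virasoro algebra, vertex operators, quantum sine-Gordon and solvable quantum field theories}, Adv. Stud. Pure Math. \textbf{16} (1988).
\bibitem{FF} B. Feigin and E. Frenkel, \emph{Integrals of motion and quantum groups}, Lecture Notes in Math. \textbf{1620} (1996).
\bibitem{BR} A. Buryak and P. Rossi, \emph{Double ramification cycles and quantum integrable systems}, Lett. Math. Phys. \textbf{106} (2016).
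\bibitem{RY} G. Ruzza and D. Yang, \emph{On the spectral problem of the quantum KdV hierarchy}, J. Phys. A \textbf{54} (2021).
\bibitem{L} A. V. Litvinov, \emph{On spectrum of ILW hierarchy in conformal field theory}, arXiv:1307.8094.
\bibitem{FJM} B. Feigin, M. Jimbo and E. Mukhin, \emph{Integrals of motion from quantum toroidal algebras}, arXiv:1705.07984.
\bibitem{LV} A. Litvinov and I. Vilkoviskiy, \emph{Liouville reflection operator, affine Yangian and Bethe ansatz}, arXiv:2007.00535.
\bibitem{PW} T. Proch\'azka and A. Watanabe, \emph{On Bethe equations of 2d conformal field theory}, arXiv:2301.05147.
\bibitem{PM} M. Pustilnik and K. A. Matveev, \emph{Fate of classical solitons in one-dimensional quantum systems}, arXiv:1507.05639.
\bibitem{M} K. A. Matveev, \emph{Elementary excitations of a system of one-dimensional chiral fermions with short-range interactions}, arXiv:2302.01964.
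\bibitem{FJMM} B. Feigin, M. Jimbo, T. Miwa and E. Mukhin, \emph{Quantum toroidal $\mathfrak{gl}_1$ and Bethe ansatz}, J. Phys. A \textbf{48} (2015).
\bibitem{FHHSY} B. Feigin, K. Hashizume, A. Hoshino, J. Shiraishi and S. Yanagida, \emph{A commutative algebra on degenerate $\mathbb{CP}^1$ and Macdonald polynomials}, J. Math. Phys. \textbf{50} (2009).
\bibitem{C} F. Calogero, \emph{Equilibrium configuration of the one-dimensional $n$-body problem with quadratic and inversely quadratic pair potentials}, Lett. Nuovo Cimento \textbf{20} (1977).
\bibitem{GK} A. Georgakopoulos and M. N. Kolountzakis, \emph{On particles in equilibrium on the real line}, Proc. Amer. Math. Soc. \textbf{145} (2017).
\bibitem{K} M. Kanter, \emph{Stable densities under change of scale and total variation inequalities}, Ann. Probab. \textbf{3} (1975).
\bibitem{DM} P. Di Francesco and P. Mathieu, \emph{Singular vectors and conservation laws of quantum KdV type equations}, Phys. Lett. B \textbf{278} (1992).
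\bibitem{BLZ} V. V. Bazhanov, S. L. Lukyanov and A. B. Zamolodchikov, \emph{Integrable structure of conformal field theory II}, Comm. Math. Phys. \textbf{190} (1997).
\bibitem{Lu} S. Lukyanov, \emph{Finite temperature expectation values of local fields in the sinh-Gordon model}, Nucl. Phys. B \textbf{612} (2001).
\end{thebibliography}

\end{document}
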